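# The Complexity of Entailment with Negation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the implicational fragment and of the implication–negation fragment of Anderson and Belnap's logic of entailment E. Both have been known to be decidable for over sixty years, by an argument that yields only an Ackermannian bound. The method that settled relevant implication does not carry over directly, because the modal restriction of E acts as a reset of counters, and coverability with resets is Ackermann-hard in general. We separate the formulas that must still be used in a derivation from the copies that merely may be used. What remains is a counter system in which one fixed set of counters is always reset together, and we show that its runs can be shortened to doubly exponential length. It follows that both fragments are 2-EXPTIME-complete.

## 1. Introduction

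The logic E of entailment [Anderson and Belnap 1975] makes two demands on an implication. The antecedent must be used in deriving the consequent, and the derivation may depend only on assumptions that are themselves implications. Dropping the second demand gives the relevance logic R. Full E and full R are undecidable [Urquhart 1984], but their basic fragments are decidable. Kripke [1959] showed this for the implicational fragments $E_\to$ and $R_\to$, and Belnap and Wallace [1965] for the implication–negation fragment $E_{\to\neg}$.

These procedures terminate by a form of Dickson's lemma, which gives an Ackermannian bound on their cost [Urquhart 1990]. For R the bound is accurate once conjunction is present [Urquhart 1999]. Without conjunction it is not, since $R_\to$ is 2-EXPTIME-complete [Schmitz 2016]. To our knowledge, no primitive recursive upper bound has been published for either fragment of E.

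The difficulty can be seen by counting the copies of each formula in a sequent. In R a surplus copy is harmless, because it can be carried along and contracted when the formula is used for the last time. In E a copy of, say, a propositional variable cannot be carried across the introduction of an implication. Its counter has to be emptied at that point. With negation, arbitrarily many such copies can accumulate between two introductions, so we are dealing with unbounded counters that can be reset.

We exploit the fact that all these resets concern the same set of counters.

**Theorem 1.1.**

1. Whether a formula of size $n$ is a theorem of $E_{\to\neg}$, or of $E_\to$, is decidable in deterministic time $2^{2^{O(n^2\log n)}}$.
2. Both problems are 2-EXPTIME-hard.

The main contribution is the upper bound for $E_{\to\neg}$. The lower bound is a short reduction from Schmitz's theorem.

Section 2 fixes the calculus and reviews the work on which we rely. Section 3 turns the branches of a derivation into counter programs, and shortened programs back into derivations. Section 4 proves that such programs can always be shortened. The algorithm follows in Section 5 and the lower bound in Section 6. We conclude in Section 7.

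## 2. Preliminaries and Related Work

Formulas are given by $A ::= p \mid \neg A \mid A\to B$. The system $E_\to$ has modus ponens and the following axiom schemes:

$$
\begin{array}{ll}
A\to A & \text{identity}\\
(B\to C)\to((A\to B)\to(A\to C)) & \text{prefixing}\\
(A\to(A\to B))\to(A\to B) & \text{contraction}\\
(A\to(B\to C))\to(B\to(A\to C)),\ \ B \text{ an implication} & \text{restricted permutation}
\end{array}
$$

Lifting the restriction on $B$ gives $R_\to$. The system $E_{\to\neg}$ has the schemes of $E_\to$ over the full language, together with

$$(A\to\neg A)\to\neg A,\qquad (A\to\neg B)\to(B\to\neg A),\qquad \neg\neg A\to A.$$

A *sequent* is a finite multiset of formulas. We write $\Gamma(A)$ for the multiplicity of $A$ in $\Gamma$, $|\Gamma|$ for the set of formulas occurring in $\Gamma$, and $+$ for multiset union. We write $\Gamma\sqsupseteq\Gamma'$ if $|\Gamma|=|\Gamma'|$ and $\Gamma(A)\ge\Gamma'(A)$ for all $A$. This says that $\Gamma'$ follows from $\Gamma$ by zero or more contractions.

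A formula is *persistent* if it has the form $\neg(A\to B)$, and *transient* otherwise.

The calculus of Belnap and Wallace has the axioms $\{A,\neg A\}$, contraction, and three logical rules:

$$
\frac{\Theta,\,A}{\Theta,\,\neg\neg A}\ (\neg\neg)
\qquad
\frac{\Theta_1,\,A\qquad \Theta_2,\,\neg B}{\Theta_1,\,\Theta_2,\,\neg(A\to B)}\ (\neg{\to})
\qquad
\frac{\Theta,\,\neg A,\,B}{\Theta,\,A\to B}\ (\to)
$$

In rule $(\to)$ every member of $\Theta$ must be persistent. There is no weakening. Each premise has the form $\Theta+S$, where $\Theta$ is its *context* and $S$ consists of one or two *side formulas*. The conclusion is the union of the contexts and the *principal formula*.

We absorb contractions into the logical rules. Thus a *derivation* is a finite tree of sequents whose leaves are axioms, and in which every inner node is the conclusion of a logical rule whose premises are contractions of its children. It is a derivation *of $F$* if its root $\Gamma$ satisfies $\Gamma\sqsupseteq\{F\}$.

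We use three published results.

**Theorem 2.1** [Belnap and Wallace 1965; Anderson and Belnap 1975, §13]. *A formula is a theorem of $E_{\to\neg}$ iff it has a derivation.*

**Theorem 2.2** [Kripke 1959]. *Consider the calculus of sequents $\Gamma\vdash C$, with $\Gamma$ a multiset of negation-free formulas, that has the axioms $A\vdash A$, contraction on the left, and the rules*

$$
\frac{\Gamma\vdash A\qquad \Delta,B\vdash C}{\Gamma,\Delta,A\to B\vdash C}\ (L)
\qquad\qquad
\frac{\Gamma,A\vdash B}{\Gamma\vdash A\to B}\ (R).
$$

*It derives $\vdash F$ iff $F$ is a theorem of $R_\to$. If $(R)$ is restricted to the case where $\Gamma$ consists of implications, it derives $\vdash F$ iff $F$ is a theorem of $E_\to$.*

**Theorem 2.3** [Schmitz 2016]. *Theoremhood in $R_\to$ is 2-EXPTIME-hard.*

Fix a formula $F$ of size $n$. Let $\mathcal F$ consist of the subformulas of $F$ and their negations, and let $m$ be its cardinality, so that $2\le m\le 2n$. If a principal formula is in $\mathcal F$, so are its side formulas. Hence only members of $\mathcal F$ occur in a derivation of $F$.

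We also record a known consequence of the theorems above.

**Lemma 2.4 (Conservativity).** *A negation-free theorem $F$ of $E_{\to\neg}$ is a theorem of $E_\to$.*

*Proof.* Here $\mathcal F$ contains no double negation, so $(\neg\neg)$ is not used in a derivation of $F$. By induction from the leaves, every sequent contains exactly one occurrence of an unnegated formula. Reading $\neg A_1,\dots,\neg A_k,C$ as $A_1,\dots,A_k\vdash C$ gives a derivation in the restricted calculus of Theorem 2.2. ∎

**Example 2.5.** Let $F=(p\to\neg p)\to\neg p$. From the axioms $\{\neg p,p\}$ and $\{\neg p,\neg\neg p\}$, rule $(\neg{\to})$ gives

$$\neg p,\ \neg p,\ \neg(p\to\neg p).$$

Rule $(\to)$ now uses $\neg(p\to\neg p)$ and one copy of $\neg p$ as side formulas. The second copy is transient and cannot stay in the context. It must be contracted at this point and no later.

The closest earlier work is that of Schmitz [2016]. He reduces $R_\to$ to coverability in branching vector addition systems by showing that contractions can be moved within a derivation, and he treats multiplicative extensions of R in the same way. Section 3 adapts this idea. Demri et al. [2013] had solved branching coverability by applying the induction of Rackoff [1978] along the branches of a derivation, and we follow them in working one branch at a time.

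Lazić and Schmitz [2015] also allow tests that *all* counters are zero, which model promotion in linear logic. Rule $(\to)$ is different: it empties some counters while the others keep unbounded values. For arbitrary resets, coverability is Ackermann-hard even without branching [Schnoebelen 2010]. Section 4 shows that a single common reset avoids this behaviour.

## 3. Branches as Counter Programs

A formula in a sequent plays two roles. It is an obligation, since without weakening it must eventually be used. It is also a resource, since each of its copies may be used. The strict $\lambda$-calculus of Momigliano and Pfenning [2003] distinguishes "must be used" from "may be used" by its strict and unrestricted contexts. We make the same distinction, keeping the obligations in a finite control state and the resources in counters.

**Definition 3.1 (Programs).** Fix a finite set of states and a finite set of counters, each counter being either *persistent* or *transient*. An *instruction* consists of:

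- a source state and a target state;
- a vector $S$ with entries in $\{0,1,2\}$, indexed by the counters;
- a vector $R$ of natural numbers, indexed by the counters;
- a flag saying whether the instruction is a *reset*.

The instruction is *executable* at a vector $x$ if $x\ge S$. Its result $x'$ is then

$$
x'(c)=\begin{cases}
R(c) & \text{if it is a reset and $c$ is transient,}\\
x(c)-S(c)+R(c) & \text{otherwise.}
\end{cases}
$$

A *program* is a sequence of instructions forming a path from an initial state to a final state, subject to one condition:

> $(*)$ Two resets with the same target state have the same value $R(c)$ for every transient $c$.

A program is *executable from $x$* if its instructions can be executed in turn, starting at $x$. A *pruning* of a program is a subsequence that again forms a path from the same initial state to the same final state.

There is no bound on the entries of $R$. This will matter, since $R$ records the contribution of an arbitrarily large neighbouring subderivation.

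Take a derivation of $F$ and a branch $\Gamma_0,\dots,\Gamma_\ell$ from a leaf to the root. For $1\le i\le\ell$ we have

$$\Gamma_{i-1}\sqsupseteq\Theta_i+S_i,\qquad \Gamma_i=\Theta_i+R_i. \tag{1}$$

Here $\Theta_i$ and $S_i$ are the context and the side formulas of the premise on the branch. The multiset $R_i$ consists of the principal formula and the context of the other premise, if there is one.

**Definition 3.2 (The Program of a Branch).** The counters are the members of $\mathcal F$, classified as in Section 2. The states are the subsets of $\mathcal F$ and one further state *halt*. For $1\le i\le\ell$, instruction $i$ goes from $|\Gamma_{i-1}|$ to $|\Gamma_i|$ and has vectors $S_i$ and $R_i$. It is a reset iff the rule applied is $(\to)$. A last instruction, which is not a reset, goes from $\{F\}$ to *halt* with $S=\{F\}$ and $R=\emptyset$.

Condition $(*)$ holds. Indeed, for a reset $R_i$ is a single copy of the principal formula, and this is the only transient member of the target state.

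**Lemma 3.3 (Executability).** *The program of a branch is executable from $\Gamma_0$.*

*Proof.* We show by induction that the first $i$ instructions are executable and yield a vector $x_i\ge\Gamma_i$. This is clear for $x_0=\Gamma_0$.

By (1), $x_{i-1}\ge\Theta_i+S_i$, so instruction $i$ is executable. If it does not reset the counter $A$, then $x_i(A)\ge\Theta_i(A)+R_i(A)=\Gamma_i(A)$. If it does, then $\Theta_i(A)=0$ by the restriction on $(\to)$, and $x_i(A)=R_i(A)=\Gamma_i(A)$.

The last instruction is executable because $x_\ell(F)\ge\Gamma_\ell(F)\ge1$. ∎

The counters may hold copies that the derivation has long since contracted, and a pruning may depend on those copies. The next lemma shows that they can nevertheless be disposed of in time.

**Lemma 3.4 (Reconstruction).** *Suppose the program of a branch has a strictly shorter pruning that is executable from $\Gamma_0$. Then $F$ has a derivation with fewer nodes than the given one.*

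*Proof.* The pruning ends with the last instruction, since no other leads to *halt*. Renumber its other instructions $1,\dots,k$, where $k<\ell$, keeping the notation $\Theta_t,S_t,R_t$ for the data of the corresponding original inferences. Let $q_0,\dots,q_k$ be the states visited and $x_0,\dots,x_k$ the vectors computed. Then $x_0=\Gamma_0$, $q_0=|\Gamma_0|$, $q_k=\{F\}$, and by (1)

$$q_{t-1}=|\Theta_t|\cup|S_t|,\qquad q_t=|\Theta_t|\cup|R_t|. \tag{2}$$

We define, backwards, the set $W_t$ of formulas for which a use is still to come. Put $W_k=\{F\}$ and $W_{t-1}=|S_t|\cup K_t$, where

$$
K_t=\begin{cases}
\{A\in W_t : A \text{ is persistent}\} & \text{if instruction $t$ is a reset,}\\
W_t & \text{otherwise.}
\end{cases}
$$

We first show that $q_t\subseteq W_t$ for all $t$. This holds for $t=k$. If it holds for $t$, then $|\Theta_t|\subseteq W_t$ by (2). If instruction $t$ is a reset, $\Theta_t$ has only persistent members. In either case $|\Theta_t|\subseteq K_t$, and so $q_{t-1}\subseteq W_{t-1}$ by (2).

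Let $\Delta_t$ be the sequent that agrees with $x_t$ on $W_t$ and is zero elsewhere. Let $\Theta'_t$ be the sequent that agrees with $x_{t-1}-S_t$ on $K_t$ and is zero elsewhere. We claim that

$$\Delta_{t-1}\sqsupseteq\Theta'_t+S_t,\qquad \Delta_t=\Theta'_t+R_t. \tag{3}$$

For the first relation, compare the multiplicities of a formula $A$.

- *Case $A\in K_t$.* Both sides have the value $x_{t-1}(A)$.
- *Case $A\in|S_t|\setminus K_t$.* The values are $x_{t-1}(A)$ and $S_t(A)$, and $x_{t-1}(A)\ge S_t(A)\ge1$ by executability.
- *Case $A\notin W_{t-1}$.* Both sides are zero.

For the second relation we argue similarly.

- *Case $A\in K_t$.* The counter $A$ is not reset by instruction $t$, so both sides equal $x_{t-1}(A)-S_t(A)+R_t(A)$.
- *Case $A\in W_t\setminus K_t$.* The counter $A$ is reset, so both sides equal $R_t(A)$.
- *Case $A\notin W_t$.* Both sides are zero, because $|R_t|\subseteq q_t\subseteq W_t$.

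This proves (3). Hence $\Delta_t$ follows from $\Delta_{t-1}$ by the rule that gave rise to instruction $t$. If that rule is $(\neg{\to})$, we reuse its other premise with the original subderivation. If it is $(\to)$, its restriction is met, since $|\Theta'_t|\subseteq K_t$.

Finally, $\Delta_0=\Gamma_0$ is an axiom, because $q_0\subseteq W_0$. Also $\Delta_k\sqsupseteq\{F\}$, because $W_k=\{F\}$ and the last instruction is executable. We have obtained a derivation of $F$ that consists of a shorter branch and some of the subderivations attached to the old branch, each used at most once. ∎

## 4. The Shortening Theorem

In this section we forget about formulas and show that every executable program has a short executable pruning.

A *configuration* is a state together with a vector. If a configuration occurs twice in an execution, deleting the instructions between the two occurrences gives an executable pruning with the same result. We call this *cutting a loop*. Since the counters evolve independently of one another, we may also *ignore* some of them and regard a program as acting on the others.

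**Lemma 4.1 (Surplus).** *Consider one counter in a program of length at most $L$.*

1. *If it is never reset and starts at a value $v\ge2L$, it never blocks execution and ends at a value of at least $v-2L$.*
2. *If it does not block execution when started at $v$, it does not when started at any $v'\ge\min(v,2L)$.*

*Proof.* Each instruction subtracts at most 2, which gives (1). For (2), the case $v'\ge v$ follows from monotonicity of the updates. Otherwise $v'\ge2L$, so the counter cannot block up to and including its first reset. After that reset its values do not depend on the initial value. ∎

We begin with programs without resets. The argument is Rackoff's [1978]. We give it in full because we need the short program to be a subsequence of the original one. Put $e_k=4^k\,k!$.

**Lemma 4.2 (Programs without Resets).** *Let $Z\ge4$. Suppose a program without resets, with at most $Z$ states and with $k$ counters, is executable from $x$ with result $y$. Then it has a pruning of length at most $Z^{e_k}$ that is executable from $x$, with a result $y'$ satisfying $y'(c)\ge\min(y(c),Z)$ for every counter $c$.*

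*Proof.* By induction on $k$. For $k=0$, cutting loops leaves fewer than $Z$ instructions. For $k\ge1$, put $L=Z^{e_{k-1}}$.

- *Case: all counters stay below $3L$.* Cutting loops leaves fewer than $Z(3L)^k$ instructions and does not change the result.
- *Case: some counter reaches at least $3L$.* Split the program at the first moment this happens, and let $c$ be such a counter. All earlier configurations have entries below $3L$, so cutting loops reduces the first part to at most $Z(3L)^k$ instructions without changing its result. Apply the induction hypothesis to the second part, ignoring $c$. This leaves at most $L$ instructions. By Lemma 4.1(1), the counter $c$ does not block them and ends at a value of at least $L\ge Z$.

In both cases the length is at most

$$Z(3L)^k+L\ \le\ Z^{\,2+k(e_{k-1}+1)}\ \le\ Z^{\,4k\,e_{k-1}}=Z^{e_k}.\qquad ∎$$

Next we allow resets but no persistent counters. A reset then erases everything except the state. From now on $m\ge1$ bounds the number of counters, and $e=e_m$.

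**Lemma 4.3 (Transient Counters).** *Let $Z\ge4$. Suppose a program with at most $Z$ states, all of whose counters are transient, is executable from $x$ with result $y$. Then it has a pruning of length at most $3Z^{e+1}$ that is executable from $x$, with a result $y'$ satisfying $y'(c)\ge\min(y(c),Z)$ for every counter $c$.*

*Proof.* By $(*)$, two resets with the same target state produce the same configuration. After cutting loops we may therefore assume that there are at most $Z$ resets. They separate at most $Z+1$ blocks without resets.

Prune each block by Lemma 4.2, starting from the vector at which it was originally entered. Every counter ends the pruned block with at least its original value or at least $Z\ge2$. Hence the following reset, if any, is still executable, and it produces exactly the vector it produced before. The pruned blocks and the resets thus combine into an executable program.

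The last block gives the bound on $y'$. The length is at most $Z+(Z+1)Z^e\le3Z^{e+1}$. ∎

It remains to treat the persistent counters. While they are small, they can be stored in the state. Once one of them is large, it can be ignored for the rest of the program, since no reset will take its value away. Put $g=(2m+1)(e+2)$.

**Theorem 4.4 (Shortening).** *Let $Q\ge4$. Suppose a program has at most $Q$ states and at most $m$ counters, of which $j$ are persistent. If it is executable from $x$, then it has a pruning of length at most $Q^{g^{j+1}}$ that is executable from $x$.*

*Proof.* By induction on $j$. Put $M=Q^{g^j}$ and $Z=M^{2m+1}$. Since $M\ge Q\ge4$, we have

$$Q(2M)^m+1\le Z\qquad\text{and}\qquad 2M\le Z.$$

Let $t$ be the first moment at which some persistent counter has a value of at least $2M$. If there is no such moment, as is the case when $j=0$, let $t$ be the end of the execution. Split the program at $t$ into $\pi_1$ and $\pi_2$, and let $y$ be the vector at time $t$.

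*Pruning $\pi_1$.* If $t=0$, put $\pi_1'=\pi_1$ and $y'=y$. Otherwise we relabel the states of $\pi_1$. At each time before $t$, the new state is the old state together with the current values of the persistent counters. At time $t$ we use a fresh state. There are at most $Q(2M)^m+1\le Z$ new states. Each of them determines the old state, so $(*)$ still holds.

Apply Lemma 4.3 to the relabelled program, ignoring the persistent counters. We obtain a pruning $\pi_1'$ of length at most $3Z^{e+1}$.

Because $\pi_1'$ is a path through the new states, an induction along it shows that every retained instruction meets the persistent counters at their original values. These counters therefore do not block. Moreover, $\pi_1'$ ends with the last instruction of $\pi_1$, the only one that enters the fresh state. So $\pi_1'$ is executable from $x$, and its result $y'$ satisfies

$$y'(c)=y(c)\ \text{ for persistent } c,\qquad y'(c)\ge\min(y(c),2M)\ \text{ for transient } c. \tag{4}$$

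*Pruning $\pi_2$.* If $\pi_2$ is empty, put $\pi_2'=\pi_2$. Otherwise $j\ge1$ and $y(c_0)\ge2M$ for some persistent counter $c_0$. Ignore $c_0$ and apply the induction hypothesis to $\pi_2$, starting from $y$. This gives a pruning $\pi_2'$ of length at most $Q^{g^j}=M$.

Now execute $\pi_2'$ from $y'$. By (4) and Lemma 4.1(1), the counter $c_0$ does not block. By (4) and Lemma 4.1(2), no other counter does.

Thus $\pi_1'\pi_2'$ is a pruning that is executable from $x$. Its length is at most

$$3Z^{e+1}+M\ \le\ Z^{e+2}=M^g=Q^{g^{j+1}}.\qquad ∎$$

## 5. The Decision Algorithm

We return to the formula $F$, with $m$ the cardinality of $\mathcal F$. The program of a branch has at most $Q=2^m+1$ states. Put

$$H=Q^{g^{m+1}}.$$

Since $\log g=O(m\log m)$ and $m\le2n$, we have $H=2^{2^{O(n^2\log n)}}$.

**Theorem 5.1 (Shallow Derivations).** *If $F$ is a theorem of $E_{\to\neg}$, it has a derivation in which every branch contains fewer than $H$ inferences.*

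*Proof.* By Theorem 2.1, $F$ has a derivation. Choose one with the fewest nodes, and suppose some branch contains at least $H$ inferences. Its program has more than $H$ instructions and is executable by Lemma 3.3. Theorem 4.4 gives a strictly shorter executable pruning. Lemma 3.4 then gives a derivation with fewer nodes, a contradiction. ∎

A derivation of this height may still contain triply exponential multiplicities, because $(\neg{\to})$ adds two contexts. However, only two copies can be used at each step towards the root, and the remaining ones can be contracted at once.

**Definition 5.2 (Saturation).** A sequent over $\mathcal F$ is *bounded* if all its multiplicities are at most $2H+1$. Let $\mathcal D$ be the least set of bounded sequents such that:

1. every axiom over $\mathcal F$ is in $\mathcal D$;
2. if the premises of a logical inference are in $\mathcal D$, so is every bounded contraction of its conclusion.

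The set $\mathcal D$ is closed under contraction, since axioms contain no repetitions and $\sqsupseteq$ is transitive.

**Theorem 5.3 (Correctness).** *$F$ is a theorem of $E_{\to\neg}$ iff $\{F\}\in\mathcal D$.*

*Proof.* Every member of $\mathcal D$ is derivable in the calculus of Belnap and Wallace, which gives one direction.

For the other, take a derivation as in Theorem 5.1. For $k\ge1$, let $\Gamma^{\le k}$ be $\Gamma$ with all multiplicities truncated at $k$. We show, by induction from the leaves, that $\Gamma^{\le2d+1}\in\mathcal D$ for every node $\Gamma$ at distance $d$ from the root. These sequents are bounded, because $d<H$.

The claim is clear for axioms. Let $\Gamma$ be an inner node with principal formula $P$ and children $\Gamma_i\sqsupseteq\Theta_i+S_i$, and put $k=2d+1$. Since $S_i$ has at most two members,

$$\Gamma_i^{\le k+2}\ \sqsupseteq\ \Theta_i^{\le k}+S_i.$$

By the induction hypothesis and closure under contraction, the sequents on the right are in $\mathcal D$. Their contexts contain the same formulas as before, so the same rule applies. Its conclusion satisfies

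$$\sum_i\Theta_i^{\le k}+\{P\}\ \sqsupseteq\ \Gamma^{\le k},$$

and hence $\Gamma^{\le k}\in\mathcal D$. At the root we obtain $\{F\}\in\mathcal D$. ∎

*Proof of Theorem 1.1(1).* There are $(2H+2)^m$ bounded sequents. Starting from the axioms, we apply clause 2 of Definition 5.2 in all possible ways until nothing new is added. The number of rounds and the cost of each are polynomial in $(2H+2)^m$ and $n$. The total time is therefore $2^{2^{O(n^2\log n)}}$. By Theorem 5.3 this decides $E_{\to\neg}$, and by Lemma 2.4 it also decides $E_\to$. ∎

## 6. The Lower Bound

The restriction on permutation is vacuous when every formula in sight is an implication. This gives an embedding of $R_\to$ into $E_\to$, and we only need to check that it is faithful.

Let $F$ be negation-free, and let $q$ be a variable that does not occur in it. For negation-free formulas without $q$, define

$$p^*=q\to p,\qquad (A\to B)^*=A^*\to B^*.$$

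**Lemma 6.1 (Soundness of the Embedding).** *If $F$ is a theorem of $R_\to$, then $F^*$ is a theorem of $E_\to$.*

*Proof.* Take an axiomatic proof of $F$. After renaming, we may assume that $q$ does not occur in it. Apply $(\cdot)^*$ to every line. This preserves modus ponens and maps instances of each axiom scheme to instances of the same scheme. Every $B^*$ is an implication, so permutation becomes restricted permutation. ∎

**Lemma 6.2 (Faithfulness of the Embedding).** *If $F^*$ is a theorem of $E_\to$, then $F$ is a theorem of $R_\to$.*

*Proof.* Take a derivation of $\vdash F^*$ as in Theorem 2.2. It contains only subformulas of $F^*$. These are $q$, the variables $p$ of $F$, and the formulas $A^*$ with $A$ a subformula of $F$. None of them is an implication with consequent $q$.

We first show by induction that the only sequent in the derivation with succedent $q$ is $q\vdash q$. Rule $(R)$ cannot produce this succedent. Contraction cannot, since its premise would be $q\vdash q$. Rule $(L)$ cannot, since its right premise would be $q\vdash q$ and its principal formula would have consequent $q$.

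Define $p^\circ=p$ and $(A^*)^\circ=A$. This is unambiguous, because $(\cdot)^*$ is injective and never yields a variable. Let $\Gamma^\circ$ be obtained from $\Gamma$ by deleting all copies of $q$ and applying $(\cdot)^\circ$ to the other formulas. We show by induction that, for each sequent $\Gamma\vdash C$ in the derivation with $C\ne q$, the sequent $\Gamma^\circ\vdash C^\circ$ is derivable in the unrestricted calculus.

- *Case: an axiom.* Its image is an axiom.
- *Case: a contraction.* Its image is a contraction, or a repetition of the premise if the contracted formula is $q$.
- *Case: $(L)$ or $(R)$ with principal formula $A^*\to B^*$.* Its image is the same rule with principal formula $A\to B$.
- *Case: $(R)$ with principal formula $q\to p$.* The premise $\Gamma,q\vdash p$ and the conclusion have the same image.
- *Case: $(L)$ with principal formula $q\to p$.* The left premise is $q\vdash q$. The right premise $\Delta,p\vdash C$ and the conclusion $q,\Delta,q\to p\vdash C$ have the same image.

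At the root we obtain $\vdash F$, and Theorem 2.2 applies. ∎

*Proof of Theorem 1.1(2).* By Lemmas 6.1 and 6.2, the map $F\mapsto F^*$ is a polynomial-time reduction from $R_\to$ to $E_\to$. By Lemma 2.4 it is also a reduction to $E_{\to\neg}$. The claim follows from Theorem 2.3. ∎

## 7. Conclusions

Theoremhood in $E_\to$ and in $E_{\to\neg}$ is 2-EXPTIME-complete. The modal restriction that distinguishes entailment from relevant implication therefore does not change the complexity class, even though it forces counters to be reset. Once obligations are kept in the control state, the only unavoidable resets are those of rule $(\to)$, and they all act on the same counters.

Theorem 4.4 does not mention logic and does not bound the increments of instructions. It may therefore be useful for other calculi with contraction in which one rule restricts the form of the context.

We do not claim that the exponent $n^2\log n$ is optimal. It arises from nesting one Rackoff induction inside another, and we do not know whether time $2^{2^{O(n)}}$ suffices for $E_{\to\neg}$.
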